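# Twisted arrows and collages: a short proof of the Abellán García–Stern theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abellán García and Stern proved that the enhanced twisted arrow category of an ∞-bicategory is a Cartesian fibration classified by the mapping category functor. They also proved that ∞-categories of natural transformations are ends. We derive both theorems from one comparison: after rigidification, the left adjoint of the twisted arrow construction is the collage of Lurie's straightening. This can be checked on a single simplex, where it comes down to an adjunction between two finite posets. No horns are filled.

## 1. Introduction

### The theorems

Write
$$[n]\star[n]^{\mathrm{op}}=\{0<\dots<n<\bar n<\dots<\bar 0\},$$
and define the *height* of an element by $h(i)=h(\bar i)=i$. Following [AS], let $Q(n)$ be the nerve of this poset with the following nondegenerate thin triangles: those contained in one of the two halves, and those of the form $(i,j,\bar k)$ or $(k,\bar j,\bar i)$ with $i<j\le k$. Equivalently,
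$$x<y<z\ \text{ is thin}\iff h(y)\le\max(h(x),h(z)).\tag{1}$$

Call the marked simplicial sets $(\Delta^n)^\flat$ and $(\Delta^1)^\sharp$ *cells*. Put $Q((\Delta^n)^\flat)=Q(n)$ and $Q((\Delta^1)^\sharp)=\Delta^3_\sharp$. A subscript $\sharp$ means that all triangles are thin. For a scaled simplicial set $Z$, the marked simplicial set $\operatorname{Tw}Z$ is defined on cells $\sigma$ by
$$\operatorname{Hom}(\sigma,\operatorname{Tw}Z)=\operatorname{Hom}(Q\sigma,Z).$$

Let $\mathbb C$ be an ∞-bicategory, that is, a fibrant scaled simplicial set. Its underlying ∞-category $\mathcal C$ consists of the simplices whose triangles are all thin. Restriction to the two halves gives a map $\operatorname{Tw}\mathbb C\to\mathcal C\times\mathcal C^{\mathrm{op}}$.

**Theorem 1** ([AS, Theorem 0.1]). *The map $\operatorname{Tw}\mathbb C\to\mathcal C\times\mathcal C^{\mathrm{op}}$ is a Cartesian fibration whose Cartesian edges are exactly the marked edges. It is classified by $\operatorname{Map}_{\mathbb C}:\mathcal C^{\mathrm{op}}\times\mathcal C\to\mathrm{Cat}_\infty$.*

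For a simplicial set $X$, write $\operatorname{Tw}X=\operatorname{Tw}(X_\sharp)$. Its $n$-simplices are the $(2n+1)$-simplices of $X$, and all its edges are marked. Let $\mathbb C^X$ be the ∞-bicategory of functors $X_\sharp\to\mathbb C$, with mapping ∞-categories $\operatorname{Nat}_X(F,G)$.

**Theorem 2** ([AS, Theorem 0.2 and §4]). *For every simplicial set $X$ there is an equivalence, natural in $F,G:X_\sharp\to\mathbb C$,*
$$\operatorname{Nat}_X(F,G)\simeq\lim_{(\operatorname{Tw}X)^{\mathrm{op}}}\operatorname{Map}_{\mathbb C}(F(-),G(-)).$$

As in [AS], naturality is expressed by an equivalence of Cartesian fibrations; see §5. In both theorems we show that the specific comparison maps of [AS] are equivalences.

### Previous work

For ∞-categories, Theorem 1 is due to Lurie [HA, §5.2.1], and Theorem 2 to Glasman [G] and Gepner–Haugseng–Nikolaus [GHN]. The proof for ∞-bicategories in [AS] has three separate combinatorial parts.

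1. Fibrancy is proved by explicit scaled anodyne filtrations.
2. The classifying functor is identified through an auxiliary fibration, the slices of Gagna–Harpaz–Lanari [GHL], scaled unstraightening, and an explicit homotopy between comparison maps.
3. The end formula is reduced to $X=\Delta^1$, and that case uses three more cosimplicial objects and another anodyne filtration.

Haugseng–Hebestreit–Linskens–Nuiten [HHLN] compare $\operatorname{Tw}\mathbb C$ with the oplax arrow category, and Torii [T] compares it with a smaller model. Both build on [AS], and I know of no other proof of Theorem 1. End formulas also occur, in a different model, in general enriched ∞-category theory [He].

### What is new

The new ingredient is Proposition 6. It gives a natural weak equivalence
$$\operatorname{coll}(\operatorname{St}K)\longrightarrow\mathfrak R[JK],$$
where $J$ is left adjoint to a relative version of $\operatorname{Tw}$ and $\mathfrak R$ is rigidification. This one statement replaces all three parts above. Fibrancy becomes a consequence of the comparison instead of a prerequisite for it. The scaling of $Q(n)$ is analysed only once, in Lemma 5.

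The two substantial inputs are Lurie's straightening theorem and his equivalence between scaled simplicial sets and enriched categories. They are what give meaning to "classified by $\operatorname{Map}_{\mathbb C}$", and [AS] uses them as well. We use no result of [AS] or [GHL], and we do not assume the ∞-categorical case of either theorem.

Several ideas are borrowed. The comparison map $V\mapsto V\cup\bar V$ is Lurie's, as adapted in [AS]. Stevenson [S] studied the unscaled version of $J$ and showed that it gives a Quillen equivalence with correspondences. The use of maxima to collapse cubes follows [HTT, 3.2.1.14], and induction on the simplices of $X$ is also used in [AS, §4].

## 2. Standard input

**(F1) Marked simplicial sets** [HTT, §§3.1.3–3.1.4]. Let $\mathcal M_S$ be the category of marked simplicial sets over $S$ with the Cartesian model structure, and let $\mathcal M=\mathcal M_{\Delta^0}$. It is a simplicial model category with tensor $K\times Y^\sharp$, and its cofibrations are the monomorphisms. Its fibrant objects are the Cartesian fibrations with exactly the Cartesian edges marked. Weak equivalences between fibrant objects are detected on fibres. Pullback along a map of bases is right Quillen. The product $\mathcal M_S\times\mathcal M_{S'}\to\mathcal M_{S\times S'}$ preserves weak equivalences.

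**(F2) Presheaves** [HTT, §A.3.3]. For a simplicial category $\mathbf I$, let $\mathcal P(\mathbf I)$ be the category of simplicial functors $\mathbf I^{\mathrm{op}}\to\mathcal M$ with the projective model structure. A weak equivalence $\psi:\mathbf I\to\mathbf I'$ induces a Quillen equivalence $\psi_!\dashv\psi^*$, and $\psi^*$ preserves all weak equivalences. Hence, for cofibrant $P$ and arbitrary $P'$, a map $\psi_!P\to P'$ is a weak equivalence if and only if its adjunct $P\to\psi^*P'$ is.

**(F3) Straightening** [HTT, 3.2.0.1, 3.2.1.4]. A simplicial functor $\phi:\mathfrak C[S]\to\mathbf I$ gives a Quillen adjunction
$$\operatorname{St}_\phi:\mathcal M_S\rightleftarrows\mathcal P(\mathbf I):\operatorname{Un}_\phi .$$
It is a Quillen equivalence if $\phi$ is a weak equivalence. We have $\operatorname{St}_{\psi\phi}\cong\psi_!\operatorname{St}_\phi$, and $\operatorname{St}_\phi p_!\cong\operatorname{St}_{\phi\circ\mathfrak C[p]}$ for $p:S'\to S$.

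Recall that $\mathfrak C[\Delta^n](i,k)$ is the nerve of the poset of subsets of $[n]$ with least element $i$ and greatest element $k$. The order is inclusion and composition is union. For a cell $\sigma$ with underlying simplex $\Delta^n$, put $W_\sigma=\operatorname{St}_{\mathrm{id}}\sigma\in\mathcal P(\mathfrak C[\Delta^n])$. With the cone point omitted from the notation, the definition [HTT, 3.2.1.2] reads
$$W_\sigma(i)=\text{the nerve of }\{V\subseteq[n]:\min V=i\}.\tag{2}$$
An edge $V\subseteq V'$ is marked exactly when the edge $\max V\to\max V'$ is marked in $\sigma$.

**(F4) Scaled simplicial sets** [L, 3.1.10, 4.2.7; HTT, §A.3.2]. There is a Quillen equivalence $\mathfrak C^{\mathrm{sc}}\dashv N$ between scaled simplicial sets and $\mathcal M$-enriched categories. The enriched category $\mathfrak C^{\mathrm{sc}}[Z]$ is $\mathfrak C[Z]$, with marking generated by the edge $\{0,2\}\subset\{0,1,2\}$ of each thin triangle.

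The cofibrations of scaled simplicial sets are the monomorphisms, and $\mathfrak C^{\mathrm{sc}}$ preserves and reflects weak equivalences. This model structure is Cartesian closed [L, 3.1.8, 4.2.6].

An enriched functor is a weak equivalence when it is a weak equivalence on hom-objects and essentially surjective on homotopy categories. Fibrations and trivial fibrations induce such maps on hom-objects. An enriched category is fibrant exactly when its hom-objects are.

**(F5) Mates** [Ho, 1.4.4]. A natural transformation between left Quillen functors is a weak equivalence on cofibrant objects if and only if its mate between the right adjoints is a weak equivalence on fibrant objects.

### Closing markings under composition

Call a marked simplicial set *closed* if the long edge of a 2-simplex is marked whenever both short edges are. This is the lifting property against the trivial cofibration $(\Delta^2,\{01,12\})\to(\Delta^2)^\sharp$. So every marked simplicial set maps to its closure by a weak equivalence. Closure commutes with finite products, because an edge $(f,g)$ is a composite of $(f,1)$ and $(1,g)$.

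It follows that the enriched categories with closed hom-objects form a reflective subcategory $\mathsf{Cat}$, and that the unit of the reflection is a weak equivalence. The domain of a fibration with closed codomain is closed. Hence $\mathsf{Cat}$ contains the fibrant objects, is stable under both factorizations, and inherits the model structure.

Let $\mathfrak R$ be $\mathfrak C^{\mathrm{sc}}$ followed by closure. Then $\mathfrak R\dashv N$ is a Quillen equivalence between scaled simplicial sets and $\mathsf{Cat}$, and $\mathfrak R$ preserves and reflects weak equivalences.

For a scaled simplex $Z$, call an edge $V\subset V\cup\{y\}$ of a hom-object of $\mathfrak C[Z]$ a *thin insertion* if $y$ and its two neighbours in $V$ form a thin triangle.

**Lemma 3.** *For a scaled simplex $Z$, the marked edges of $\mathfrak R[Z]$ are the composites of thin insertions. For any simplicial set $A$, every edge of $\mathfrak R[A_\sharp]$ is marked.*

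*Proof.* Thin insertions are the whiskerings of the generating marked edges. Their composites, including empty composites, form a closed marking that is stable under horizontal composition. This proves the first claim, and the second for $A=\Delta^n$. In general, each edge of $\mathfrak C[A]$ is a horizontal composite of edges coming from simplices of $A$. ∎

We also use the usual induction over cells.

**Lemma 4.** *Let $\alpha:\Phi\to\Psi$ be a natural transformation between functors from $\mathcal M_S$ to a model category. Suppose that both functors preserve colimits and send monomorphisms to cofibrations. If $\alpha$ is a weak equivalence on every cell over $S$, then it is a weak equivalence on every object. The same holds for functors on simplicial sets, with simplices in place of cells.*

*Proof.* All values of $\Phi$ and $\Psi$ are cofibrant. By the gluing lemmas [Ho, §§5.1–5.2], the objects on which $\alpha$ is a weak equivalence are stable under coproducts, pushouts along monomorphisms, and sequential unions. Induction on dimension and the skeletal filtration give all objects $K^\flat$. A general $K$ is a pushout of $K^\flat$ along a coproduct of maps $(\Delta^1)^\flat\to(\Delta^1)^\sharp$. ∎

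## 3. The calculation on a simplex

Fix a cell $\sigma$ with underlying simplex $\Delta^n$. Let $E(k)\subseteq\sigma$ be the face spanned by $k,\dots,n$, with the induced marking. The inclusions make $E$ a presheaf on $[n]$.

For a nonempty subset $V$ of $[n]\star[n]^{\mathrm{op}}$, let $h(V)$ be the greatest height of an element of $V$. Write $i\vee j=\max(i,j)$.

**Lemma 5.** *The maps*
$$h:\mathfrak R[Q\sigma](i,\bar j)\to E(i\vee j)\qquad\text{and}\qquad\max:W_\sigma(i)\to E(i)$$
*preserve and reflect marked edges, and they are weak equivalences.*

*Proof.* For $\max$, the claim about markings is part of (2). For $h$ and $\sigma=(\Delta^1)^\sharp$, all edges on both sides are marked.

Let $\sigma=(\Delta^n)^\flat$, and insert an element $y$ into $V$ between neighbours $x<y<z$. If the insertion is thin, then $h(V\cup\{y\})=h(V)$ by (1). If it is not thin, then $h(y)>h(x)$ and $h(y)>h(z)$. This forces $x$ to be unbarred and $z$ to be barred, so
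$$h(V)=\max(h(x),h(z))<h(y).$$
Thus an insertion is thin exactly when it preserves $h$. Every inclusion is a composite of insertions, and $h$ is monotone. By Lemma 3, the marked edges are therefore exactly those on which $h$ is constant.

For either kind of cell, $h$ has the monotone section
$$s(k)=\{i,\dots,k\}\cup\{\bar k,\dots,\bar j\},$$
and $V\subseteq s(h(V))$ for every $V$. These inclusions define a homotopy from the identity to $sh$ whose composite with $h$ is the constant homotopy. Since $h$ preserves and reflects marked edges, $s$ is a marked map and the homotopy is a $(\Delta^1)^\sharp$-homotopy. So $h$ is a simplicial homotopy equivalence in $\mathcal M$.

The same argument applies to $\max$, with $s(k)=\{i,\dots,k\}$. ∎

## 4. The comparison and Theorem 1

Fix simplicial sets $A$ and $B$, and put
$$S=A\times B^{\mathrm{op}},\qquad\mathbf A=\mathfrak C[A],\qquad\mathbf B=\mathfrak C[B].$$
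We regard simplicial categories as objects of $\mathsf{Cat}$ by marking all edges.

Let $\mathsf{Sc}_{A,B}$ be the model category of scaled simplicial sets under $A_\sharp\sqcup B_\sharp$. Let $\mathsf{Cat}_{A,B}$ be the model category of objects of $\mathsf{Cat}$ under $\mathbf A\sqcup\mathbf B$. By Lemma 3, $\mathfrak R\dashv N$ induces a Quillen adjunction between them. We will compare two functors $\mathcal M_S\to\mathsf{Cat}_{A,B}$.

### Twisted arrows

For $Z\in\mathsf{Sc}_{A,B}$, let $TZ\in\mathcal M_S$ be the pullback of $\operatorname{Tw}Z$ along $A\times B^{\mathrm{op}}\to Z\times Z^{\mathrm{op}}$. The functor $T$ has the left adjoint
$$JK=QK\sqcup_{K_\sharp\sqcup K_\sharp^{\mathrm{op}}}(A_\sharp\sqcup B_\sharp),\qquad QK=\operatorname*{colim}_{\sigma\to K}Q\sigma.\tag{3}$$
We write $J_{A,B}$ and $T_{A,B}$ when the base matters.

The functor $J$ preserves cofibrations. To see this, note that the faces $Q(\Delta^I)$ of $Q(n)$, for $I\subseteq[n]$, satisfy $Q(\Delta^I)\cap Q(\Delta^{I'})=Q(\Delta^{I\cap I'})$. They meet the two halves in $\Delta^I$ and $(\Delta^I)^{\mathrm{op}}$. So $J$ sends $(\partial\Delta^n)^\flat\to(\Delta^n)^\flat$ to a pushout of the inclusion
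$$\Delta^n_\sharp\cup(\Delta^n)^{\mathrm{op}}_\sharp\cup\bigcup_{I\subsetneq[n]}Q(\Delta^I)\ \subseteq\ Q(n).$$
The image of the remaining generating cofibration $(\Delta^1)^\flat\to(\Delta^1)^\sharp$ only enlarges the scaling.

### Collages

The canonical functor $\phi:\mathfrak C[S]\to\mathbf A\times\mathbf B^{\mathrm{op}}$ is a weak equivalence [HTT, 2.2.5.6]. Write $\operatorname{St}\dashv\operatorname{Un}$ for the resulting Quillen equivalence.

For $P\in\mathcal P(\mathbf A\times\mathbf B^{\mathrm{op}})$, the *collage* $\operatorname{coll}P\in\mathsf{Cat}_{A,B}$ has the objects of $\mathbf A\sqcup\mathbf B$, and contains $\mathbf A$ and $\mathbf B$ as full subcategories. The hom-object from $a\in\mathbf A$ to $b\in\mathbf B$ is the closure of $P(a,b)$, and the hom-object from $b$ to $a$ is empty. Composition is given by the actions on $P$.

The functor $\operatorname{coll}$ is left adjoint to the functor $H$ given by $(H\mathbf D)(a,b)=\mathbf D(a,b)$, where we suppress the structure maps from the notation. By (F4), $H$ is right Quillen. So we have a Quillen adjunction
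$$\Gamma=\operatorname{coll}\circ\operatorname{St}\ :\ \mathcal M_S\rightleftarrows\mathsf{Cat}_{A,B}\ :\ U=\operatorname{Un}\circ H.$$

### The comparison map

Let $\mathbf D\in\mathsf{Cat}_{A,B}$, and let $\sigma$ be a cell over $S$ with vertices $(a_i,b_i)$, $0\le i\le n$. By adjunction:

- A map $\sigma\to TN\mathbf D$ over $S$ is an enriched functor $f:\mathfrak R[Q\sigma]\to\mathbf D$ with prescribed restrictions to the two halves.
- A map $\sigma\to U\mathbf D$ over $S$ is a $\mathfrak C[\Delta^n]$-natural family of marked maps $W_\sigma(i)\to\mathbf D(a_i,b_i)$.

Define
$$\zeta_i:W_\sigma(i)\to\mathfrak R[Q\sigma](i,\bar i),\qquad V\mapsto V\cup\bar V.$$
Then
$$h\circ\zeta_i=\max,\tag{4}$$
so $\zeta_i$ preserves markings by Lemma 5. The operation $V\mapsto V\cup\bar V$ commutes with unions, so the family $(\zeta_i)$ is $\mathfrak C[\Delta^n]$-natural. It commutes with direct images along maps $[m]\to[n]$, so it is natural in $\sigma$.

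Hence $f\mapsto(f\zeta_i)_i$ defines a natural map
$$\beta:TN\mathbf D\to U\mathbf D.$$
Let $\zeta:\Gamma K\to\mathfrak R[JK]$ be its mate.

**Proposition 6.** *For all $A$, $B$ and $K\in\mathcal M_S$, the map $\zeta:\Gamma K\to\mathfrak R[JK]$ is a weak equivalence.*

*Proof.* Both functors preserve colimits and cofibrations. By Lemma 4 we may assume that $K=\sigma$ is a cell. Its map to $S$ amounts to maps $\Delta^n\to A$ and $(\Delta^n)^{\mathrm{op}}\to B$.

The descriptions above show that $TN$, $U$ and $\beta$ commute with restriction along these two maps. Passing to left adjoints, $\zeta_\sigma$ is the cobase change of the corresponding map in the case
$$A=B^{\mathrm{op}}=\Delta^n,\qquad\sigma\to\Delta^n\times\Delta^n\text{ the diagonal}.$$
Cobase change between undercategories is left Quillen, so it preserves weak equivalences between cofibrant objects. It therefore suffices to treat this case.

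Here $J\sigma=Q\sigma$ and $\operatorname{St}\sigma=\delta_!W_\sigma$, where $\delta$ is the diagonal of $\mathfrak C[\Delta^n]$. Both $\Gamma\sigma$ and $\mathfrak R[Q\sigma]$ consist of the full subcategories $\mathbf A$ and $\mathbf B$ together with morphisms from $\mathbf A$ to $\mathbf B$. The functor $\zeta$ is the identity on $\mathbf A$ and on $\mathbf B$. By Lemma 5, it remains to show that the composite
$$(\delta_!W_\sigma)(i,j)\xrightarrow{\ \zeta\ }\mathfrak R[Q\sigma](i,\bar j)\xrightarrow{\ h\ }E(i\vee j)\tag{5}$$
is a weak equivalence.

Let $\pi:\mathfrak C[\Delta^n]\to[n]$ be the canonical weak equivalence, and let $d:[n]\to[n]\times[n]$ be the diagonal. Since $d$ has the left adjoint $\vee$, left Kan extension of presheaves along $d$ is given by
$$(d_!P)(i,j)=P(i\vee j).$$
In particular, $d_!$ preserves all weak equivalences.

The presheaves $W_\sigma$ and $\delta_!W_\sigma$ are straightenings, so they are cofibrant. Each of the following maps is therefore a weak equivalence in turn:
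$$\begin{aligned}
W_\sigma&\to\pi^*E&&\text{by Lemma 5},\\
\pi_!W_\sigma&\to E&&\text{by (F2)},\\
(\pi\times\pi)_!\,\delta_!W_\sigma=d_!\pi_!W_\sigma&\to d_!E&&\text{by applying }d_!,\\
\delta_!W_\sigma&\to(\pi\times\pi)^*d_!E&&\text{by (F2)}.
\end{aligned}$$

The last map is (5). Indeed, whiskering with morphisms of $\mathbf A$ or $\mathbf B$ does not change $h$, so (5) is also a map of presheaves $\delta_!W_\sigma\to(\pi\times\pi)^*d_!E$. By (4), both maps correspond under $\delta_!\dashv\delta^*$ to $\max:W_\sigma\to\pi^*E$. ∎

**Corollary 7.** *The adjunction $J\dashv T$ is a Quillen adjunction. For fibrant $\mathbf D$, the map $\beta:TN\mathbf D\to U\mathbf D$ is a weak equivalence.*

*Proof.* We have seen that $J$ preserves cofibrations. All objects of $\mathcal M_S$ are cofibrant, so $\Gamma$ preserves weak equivalences. By Proposition 6, so does $\mathfrak RJ$. Since $\mathfrak R$ reflects weak equivalences, so does $J$. The second claim now follows from Proposition 6 and (F5). ∎

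**Proof of Theorem 1.** Take $A=B=\mathcal C$, so that $\mathbb C$ is a fibrant object of $\mathsf{Sc}_{A,B}$ and $T\mathbb C=\operatorname{Tw}\mathbb C$. By Corollary 7, $\operatorname{Tw}\mathbb C$ is fibrant over $\mathcal C\times\mathcal C^{\mathrm{op}}$. By (F1), this is the first assertion.

Choose a weak equivalence $\mathfrak R[\mathbb C]\to\mathbf D$ with $\mathbf D$ fibrant. By definition, as in [AS, §3.1], $\operatorname{Map}_{\mathbb C}$ is presented by $H\mathbf D$, so it classifies the fibration $U\mathbf D$. The adjunct $\mathbb C\to N\mathbf D$ is a weak equivalence between fibrant objects. By Corollary 7, both maps in
$$\operatorname{Tw}\mathbb C=T\mathbb C\longrightarrow TN\mathbf D\xrightarrow{\ \beta\ }U\mathbf D$$
are equivalences of Cartesian fibrations. ∎

## 5. Natural transformations as an end

The end formula will follow from the fact that $\operatorname{Tw}$ preserves products, together with one more consequence of Proposition 6.

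Call $\mathbf D\in\mathsf{Cat}_{A,B}$ a *homotopy collage* if the counit $\operatorname{coll}(H\mathbf D)\to\mathbf D$ is a weak equivalence. Explicitly, this means that:

- the functors $\mathbf A\to\mathbf D$ and $\mathbf B\to\mathbf D$ are weak equivalences on hom-objects;
- they are jointly essentially surjective;
- $\mathbf D(b,a)=\emptyset$ for all $a\in\mathbf A$ and $b\in\mathbf B$.

**Lemma 8.** *Let $\mathbf D$ be a fibrant homotopy collage. A map $JK\to N\mathbf D$ in $\mathsf{Sc}_{A,B}$ is a weak equivalence if and only if its adjunct $K\to TN\mathbf D$ is.*

*Proof.* The given map determines the maps below. Each is a weak equivalence if and only if the preceding one is.
$$\begin{aligned}
JK&\to N\mathbf D\\
\mathfrak R[JK]&\to\mathbf D&&\text{by (F4)},\\
\operatorname{coll}(\operatorname{St}K)&\to\mathbf D&&\text{by Proposition 6},\\
\operatorname{St}K&\to H\mathbf D&&\text{since }\mathbf D\text{ is a homotopy collage},\\
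K&\to U\mathbf D&&\text{by (F3)},\\
K&\to TN\mathbf D&&\text{by Corollary 7}.
\end{aligned}$$
This proves the lemma. ∎

### The precise form of Theorem 2

The underlying ∞-category of $\mathbb C^X$ is $\mathcal C^X$. Put $S_X=\mathcal C^X\times(\mathcal C^X)^{\mathrm{op}}$. Evaluation gives a map
$$S_X\times\operatorname{Tw}X\to\mathcal C\times\mathcal C^{\mathrm{op}},\qquad(F,G,x\to y)\mapsto(Fx,Gy).$$
By (F1), it makes $K\mapsto K\times\operatorname{Tw}X$ a left Quillen functor $\mathcal M_{S_X}\to\mathcal M_{\mathcal C\times\mathcal C^{\mathrm{op}}}$. Let $\mathcal L_X$ be the value of its right adjoint on $\operatorname{Tw}\mathbb C$. By Theorem 1, $\mathcal L_X\to S_X$ is a Cartesian fibration.

The fibre of $\mathcal L_X$ over $(F,G)$ is the ∞-category of Cartesian sections of the pullback of $\operatorname{Tw}\mathbb C$ to $\operatorname{Tw}X$. Cartesian sections compute the limit of the classifying diagram [HTT, 3.3.3.2]. So, by Theorem 1, this fibre is the limit in Theorem 2. By Theorem 1 applied to $\mathbb C^X$, the Cartesian fibration $\operatorname{Tw}(\mathbb C^X)\to S_X$ is classified by $\operatorname{Nat}_X$.

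The evaluation map
$$\operatorname{Tw}(\mathbb C^X)\times\operatorname{Tw}X=\operatorname{Tw}(\mathbb C^X\times X_\sharp)\to\operatorname{Tw}\mathbb C$$
has an adjunct $\Theta_X:\operatorname{Tw}(\mathbb C^X)\to\mathcal L_X$. Theorem 2, in the form proved in [AS, §4], says that **$\Theta_X$ is an equivalence of Cartesian fibrations over $S_X$.**

### Proof of Theorem 2

Write $\Sigma\dashv T_0$ for the adjunction $J\dashv T$ with $A=B=\Delta^0$, and let $\eta$ be its unit.

*Step 1: pass to left adjoints.* By (F1), it suffices to treat the fibres over each pair $(F,G)$. Such a pair makes $\mathbb C$ a fibrant object of $\mathsf{Sc}_{X,X}$. For $K\in\mathcal M$ we have
$$\begin{aligned}
\operatorname{Hom}\big(K,\operatorname{Tw}(\mathbb C^X)_{(F,G)}\big)&=\operatorname{Hom}_{\mathsf{Sc}_{X,X}}\big(\Sigma K\times X_\sharp,\ \mathbb C\big),\\
\operatorname{Hom}\big(K,(\mathcal L_X)_{(F,G)}\big)&=\operatorname{Hom}_{\mathsf{Sc}_{X,X}}\big(J_{X,X}(K\times\operatorname{Tw}X),\ \mathbb C\big).
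\end{aligned}$$
These formulas, and the map induced by $\Theta_X$ on fibres, make sense naturally for any object of $\mathsf{Sc}_{X,X}$ in place of $\mathbb C$. The two left adjoints $\mathcal M\to\mathsf{Sc}_{X,X}$ on the right are left Quillen, by Corollary 7, (F1) and (F4).

The mate of the map on fibres is the map
$$\theta:J_{X,X}(K\times\operatorname{Tw}X)\to\Sigma K\times X_\sharp$$
whose adjunct is
$$\eta\times1:K\times\operatorname{Tw}X\to T_0\Sigma K\times\operatorname{Tw}X=T_{X,X}(\Sigma K\times X_\sharp).$$
By (F5), it suffices to show that $\theta$ is a weak equivalence of scaled simplicial sets for all $K$ and $X$.

*Step 2: reduce to a simplex.* Fix $K$, and regard $\theta$ as a natural transformation between functors of $X$ with values in scaled simplicial sets. The target preserves colimits and monomorphisms. So does $X\mapsto\operatorname{Tw}X$, since $(\operatorname{Tw}X)_m=X_{2m+1}$. By (3), the source of $\theta$ preserves colimits.

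The source also preserves monomorphisms. An inclusion $X\subseteq X'$ induces the composite
$$J_{X,X}(K\times\operatorname{Tw}X)\to J_{X',X'}(K\times\operatorname{Tw}X)\to J_{X',X'}(K\times\operatorname{Tw}X').$$
The first map is a pushout of $X_\sharp\sqcup X_\sharp\to X'_\sharp\sqcup X'_\sharp$, and the second is $J_{X',X'}$ applied to a monomorphism. By Lemma 4, we may assume that $X=\Delta^n$.

*Step 3: take a product with $[n]$.* Choose a weak equivalence $\mathfrak R[\Sigma K]\to\mathbf D$ with $\mathbf D$ fibrant. Its adjunct $u:\Sigma K\to N\mathbf D$ is a weak equivalence. By Proposition 6, $\mathbf D$ receives a weak equivalence from a collage, so it is a homotopy collage in $\mathsf{Cat}_{\Delta^0,\Delta^0}$. By Lemma 8, the adjunct $u':K\to T_0N\mathbf D$ of $u$ is a weak equivalence.

The two base points of $\mathbf D$ and the weak equivalence $\pi:\mathfrak C[\Delta^n]\to[n]$ make $\mathbf D\times[n]$ an object of $\mathsf{Cat}_{\Delta^n,\Delta^n}$. It is fibrant, and it inherits from $\mathbf D$ the three conditions for a homotopy collage. Its nerve is $N\mathbf D\times\Delta^n_\sharp$. Consider the composite
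$$J_{\Delta^n,\Delta^n}(K\times\operatorname{Tw}\Delta^n)\xrightarrow{\ \theta\ }\Sigma K\times\Delta^n_\sharp\xrightarrow{\ u\times1\ }N\mathbf D\times\Delta^n_\sharp .$$
Its adjunct is
$$u'\times1:K\times\operatorname{Tw}\Delta^n\to T_0N\mathbf D\times\operatorname{Tw}\Delta^n,$$
which is a weak equivalence by (F1). By Lemma 8 for $\mathbf D\times[n]$, the composite is a weak equivalence. The map $u\times1$ is one by (F4). Hence $\theta$ is a weak equivalence. ∎

## References

- [AS] F. Abellán García and W. H. Stern, *Enhanced twisted arrow categories*, arXiv:2009.11969.
- [G] S. Glasman, *A spectrum-level Hodge filtration on topological Hochschild homology*, arXiv:1408.3065.
- [GHL] A. Gagna, Y. Harpaz and E. Lanari, *On the equivalence of all models for (∞,2)-categories*, arXiv:1911.01905.
- [GHN] D. Gepner, R. Haugseng and T. Nikolaus, *Lax colimits and free fibrations in ∞-categories*, arXiv:1501.02161.
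- [HA] J. Lurie, *Higher Algebra*, 2017.
- [He] H. Heine, *On bi-enriched ∞-categories*, preprint, 2024.
- [HHLN] R. Haugseng, F. Hebestreit, S. Linskens and J. Nuiten, *Two-variable fibrations, factorisation systems and ∞-categories of spans*, arXiv:2011.11042.
- [Ho] M. Hovey, *Model Categories*, Mathematical Surveys and Monographs 63, AMS, 1999.
- [HTT] J. Lurie, *Higher Topos Theory*, Annals of Mathematics Studies 170, Princeton, 2009.
- [L] J. Lurie, *(∞,2)-Categories and the Goodwillie Calculus I*, arXiv:0905.0462.
- [S] D. Stevenson, *Model structures for correspondences and bifibrations*, arXiv:1807.08226.
- [T] T. Torii, *A simple model for twisted arrow ∞-categories*, arXiv:2405.06912.
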